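\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Optimal supremum norm exponents for Hecke newforms of quantized cat maps in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Hecke eigenfunctions of a quantized cat map of the $2d$-dimensional torus in terms of the conductor of their Hecke character. Let $N$, the inverse of Planck's constant, be an odd cube or a power of a fixed odd prime. For every map with distinct eigenvalues, the eigenfunctions with primitive character are $O(N^{(d+[d/2])/6+\epsilon})$. Under a transversality condition, automatic for $d=1$, they are $O(N^{d/6+\epsilon})$. For powers of a fixed prime, the same condition gives $O(N^{d/4+\epsilon}\mathcal C^{-1/12})$ for every eigenfunction of conductor $\mathcal C$. All three bounds are attained, up to $N^\epsilon$, in every dimension.
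\end{abstract}

\section{Introduction}

A matrix $A\in Sp(2d,\Z)$ acts on the torus of dimension $2d$, and its quantization is a unitary operator $U_N(A)$ on $L^2((\Z/N)^d)$. Kurlberg and Rudnick \cite{KR1} placed this operator in a commutative group of Hecke operators when $d=1$, and Kelmer \cite{Kel} extended the theory to all $d$. We ask how large an $L^2$-normalized joint eigenfunction $\psi$ can be. The trivial bound is $N^{d/2}$.

For $d=1$ the answer is well understood. The general bound $O(N^{3/8+\epsilon})$ is due to Kurlberg and Rudnick \cite{KR2}, and for prime $N$ the eigenfunctions are bounded \cite{KR2,Kur}. Olofsson \cite{O1} discovered that prime powers behave differently. For $N=p^{2n}$, with $p>3$ unramified, he proved the sharp bound $N^{1/4}$, which is attained by oldforms, and showed that the largest newforms have size $N^{1/6}$. In \cite{O2} he treated odd exponents and obtained $O(N^{1/4})$ outside a small set of $N$. These proofs evaluate $\psi$ by exponential sums in one variable. For $d>1$ one meets sums in several variables whose critical points can be very degenerate, and we are not aware of a published supremum bound at prime powers.

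We extend both of Olofsson's exponents to all dimensions and join them in one inequality. Assume that $A$ has distinct eigenvalues. Let $\nu$ be the largest dimension in which a complex $A$-invariant Lagrangian subspace meets the momentum subspace. Then $\nu=0$ for generic $A$, and for every hyperbolic $A$ if $d=1$. When $N=p^k$, the Hecke character of $\psi$ has $d$ conductors $C_1\le\dots\le C_d\ll N$, and we put $\mathcal C=C_1\cdots C_d$. For each odd prime $p$, ramified or not, Theorem~\ref{main1} states that
\begin{equation}\label{i1}
\|\psi\|_\infty\ll_{A,p,\epsilon}N^{(d+\nu)/4+\epsilon}\,\mathcal C^{-1/12}(C_1\cdots C_\nu)^{-1/12}.
\end{equation}
The role of the newforms is played by the \emph{primitive} eigenfunctions, those whose conductors are all maximal. For these Theorem~\ref{main2} is uniform in the primes. If $N$ is odd and $M$ is the least positive integer with $N\mid M^3$, then
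\begin{equation}\label{i2}
\|\psi\|_\infty\ll_{A,\epsilon}M^{(d+\nu^*)/2+\epsilon},\qquad \nu^*=\min(\nu,[d/2]).
\end{equation}
For cubes, and for $N$ composed of primes from a fixed finite set, this reads $N^{(d+\nu^*)/6+\epsilon}$. Theorem~\ref{lower} shows that this exponent is optimal for every pair $(d,\nu^*)$, and that (\ref{i1}) with $\nu=0$ is optimal for conductors of all sizes.

It would be natural to have $N^{1/3}$ in place of $M$ for all $N$, and we do not prove this. The ratio $M/N^{1/3}$ grows when large primes divide $N$ to exponents that are not multiples of three, and for square free $N$ the bound (\ref{i2}) is trivial. For $d=1$ the formulas of \cite{O1,O2} are more precise than our bounds where they apply.

The proof cuts the invariant torus carrying $\psi$ into cells, which are elongated versions of the states $\zeta_x$ in \cite{O1}. For primitive $\psi$ and $\nu=0$, the volume of a sublevel set of $d$ quadrics leads only to $N^{d/4}$. There is a similar gap for cubic exponential sums in $n$ variables, between the decay exponent $n/4$ proved in \cite{Ng} and the exponent $n/3$ conjectured in \cite{CN}. Our main point is that a sublevel set which meets many cells must be curved, and that the curvature makes its volume smaller by exactly the factor needed. We prove this with a determinant in the spirit of Bombieri and Pila \cite{BP}. Its upper bound is the easy half of the DeMarco--Rumely formula for the transfinite diameter of a pullback \cite{DR}. The gain in its lower bound was suggested by the inequality of Demailly and Pham \cite{DP}. Lemma~\ref{jets} is an elementary substitute for the parametrizations of \cite{CCL,CFL}.

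\section{The model and the conductors}

Throughout, $N$ is odd and $e_N$ is a faithful character of $\Z/N$. Points of phase space are written $v=(P,Q)$, the symplectic form is $\omega(v,v')=P\cdot Q'-Q\cdot P'$, and $L=\{Q=0\}$ is the momentum subspace. The norm on $L^2((\Z/N)^d)$ is given by $\|\psi\|_2^2=N^{-d}\sum_Q|\psi(Q)|^2$. A function $a$ on $(\Z/N)^{2d}$ has the Weyl quantization
$$\Op(a)\psi(Q)=N^{-d}\sum_{P,Q'}a\left(P,\tfrac{Q+Q'}2\right)e_N(P\cdot(Q-Q'))\psi(Q').$$
Let $U_N$ be the Weil representation of $Sp(2d,\Z/N)$ with its usual normalization. We have $\Op(1)=I$ and
\begin{equation}\label{weyl}
\tr(\Op(a)\Op(b))=N^{-d}\sum_v a(v)b(v),\quad U_N(\gamma)\Op(a)U_N(\gamma)^{-1}=\Op(a\circ\gamma^{-1}).
\end{equation}
If a subgroup $\MM$ contains its annihilator $\MM^\perp$, then $\Op(1_{v+\MM})$ is an orthogonal projection, namely onto a joint eigenspace of the commuting Heisenberg translations by $\MM^\perp$. The coset $(0,Q)+L$ gives the projection onto the point mass at $Q$.

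If $N=p^k$, $X\in p\,\mathfrak{sp}(2d,\Z_p)$ and $\gamma_X=(1+X/2)(1-X/2)^{-1}$, we also have the standard formula
\begin{equation}\label{cayley}
U_N(\gamma_X)=\Op\big(v\mapsto e_N(\tfrac12\omega(Xv,v))\big).
\end{equation}
Indeed, covariance under translations gives this up to the factor $\tr(U_N(\gamma_X)R)$, where $R\psi(Q)=\psi(-Q)$. Factor $\gamma_X$ into two block unipotent matrices and a block diagonal one, all congruent to $I$ modulo $p$. The trace becomes a normalized Gauss sum of a form congruent to $\pm2P\cdot Q$ modulo $p$, so it equals $1$.

Fix $A\in Sp(2d,\Z)$ with distinct eigenvalues. The Hecke operators are the $U_N(\gamma)$ with $\gamma\in(\Z/N)[A]$ symplectic. Everything factors over the primes dividing $N$, so we mostly take $N=p^k$.

Let $F$ be the splitting field of $A$. Choose a Galois stable basis $x_1,y_1,\dots,x_d,y_d$ of linear eigenforms of $A$, with coefficients in $\OO_F$, such that $x_i$ and $y_i$ have reciprocal eigenvalues. Then $\omega=\sum\kappa_i\,x_i\wedge y_i$ with $\kappa_i\in F^\times$. Put $q_i=x_iy_i$. The common zero set of the $q_i$ is the union of the $2^d$ invariant Lagrangian subspaces.

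\begin{define}
The \emph{defect} $\nu$ of $A$ is the dimension of $\{h\in L\otimes\C;\ q_1(h)=\dots=q_d(h)=0\}$.
\end{define}

For each $p$ fix an embedding $\Qb\subset\Qb_p$, with $|p|=1/p$, and let $K$ be the completion of $F$. Fix $0<c\le1/2$ so small that, for every $p$, a vector $h\in\Q_p^{2d}$ with all $|x_i(h)|,|y_i(h)|\le c$ is integral. We call $p$ \emph{good} if $p>c^{-2}$, $K$ is unramified, and the $\kappa_i$, the determinant of the forms $x_i,y_i$ and the discriminant of $A$ are units. All but finitely many primes are good.

Let $T$ be the group of symplectic matrices in $\Z_p[A]$ and $\ft=\Z_p[A]\cap\mathfrak{sp}$. An element $X\in\ft$ multiplies $x_i$ and $y_i$ by numbers $X_i$ and $-X_i$. The $X_i$ are coordinates on $\ft\otimes K$, and $\frac12\omega(Xv,v)=\sum\kappa_iX_iq_i(v)$. A Hecke eigenfunction determines a character $\chi$ of $T$. Choose $\lambda_i\in K$ such that $\sum\kappa_i\lambda_iX_i$ is $\Z_p$-valued on $\ft$ and
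$$\chi(\exp X)=e_N\Big(\sum\kappa_i\lambda_iX_i\Big)\qquad(X\in p\ft).$$
The Galois group of $K/\Q_p$ permutes the $\lambda_i$ in the same way as the $q_i$.

\begin{define}
The \emph{conductors} of the eigenfunction are $C_i=\max(p,N|\lambda_i|)$. It is \emph{primitive} if all $C_i\ge N$. For composite $N$ we impose this condition at every prime.
\end{define}

\begin{remark*}
The choice of $\lambda$ does not affect the $C_i$ for good $p$, and otherwise changes them by bounded factors. If $p$ is good and $A$ is diagonalizable over $\Z_p$, then $\chi$ is a $d$-tuple of Dirichlet characters and the $C_i$ are their conductors, with $1$ replaced by $p$. For $d=1$, primitivity means that the parameter $C$ of \cite{O1} is a unit.
\end{remark*}

We pass between $K$ and $\Q_p$ as follows. Volumes are normalized by $\vol\Z_p^n=1$.

\begin{lemma}\label{descent}
Let $\|h\|=\max_j|\phi_j(h)|/\rho_j$ be a Galois invariant norm on $K^n$, where the $\phi_j$ are linear forms. An orthogonal basis $(h_s)$ of $\Q_p^n$ satisfies $\|\sum a_sh_s\|\gg_K\max|a_s|\|h_s\|$ for all $a_s\in K$. The unit ball of $\Q_p^n$ has volume $\asymp_{K,n}1/J$, where
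$$J=\max_{j_1,\dots,j_n}\frac{|\det(\phi_{j_1},\dots,\phi_{j_n})|}{\rho_{j_1}\cdots\rho_{j_n}}.$$
The volume equals $1/J$ if $K$ is unramified and all $\rho_j\in p^\Z$.
\end{lemma}
\begin{proof}
Let $(e_u^*)$ be dual, under the trace, to a $\Z_p$-basis of $\OO_K$. Galois invariance gives $\|\mathrm{Tr}(e_u^*h)\|\le|e_u^*|\|h\|$. This proves the first claim, with constant $1$ in the unramified case. The $n$ forms attaining $J$ already define the norm, so $\prod\|h_s\|\asymp J|\det(h_s)|$, again with equality in the unramified case. Rounding each $\|h_s\|$ to a power of $p$ gives the volume.
\end{proof}

\section{Eigenfunctions of extremal size}

We use two results from \cite[Theorems 4.3 and 8.2]{O1}, numbered as in the arXiv version. Let $d=1$, let $A\equiv I\pmod 2$ be hyperbolic and let $p$ be large. For even $j\ge4$ there is a normalized primitive eigenfunction modulo $p^j$ with supremum $\gg_pp^{j/6}$, and at least $p^{j/6}/2$ if $6\mid j$. For even $k\ge j$ it lifts to a normalized eigenfunction modulo $p^k$ with the same character of $T$, and its supremum is multiplied by $p^{(k-j)/4}$.

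\begin{thm}\label{lower}
For each $0\le\nu\le d/2$ there is a hyperbolic $A\in Sp(2d,\Z)$, with distinct eigenvalues and defect $\nu$, such that the following holds for all large $p$ and all $N=p^k$ with $k\ge4$ even.
\begin{enumerate}
\item[(a)] Some normalized primitive eigenfunction has $\|\psi\|_\infty\gg_pN^{(d+\nu)/6}$. The constant is independent of $p$ if $6\mid k$.
\item[(b)] If $\nu=0$ and $k_1,\dots,k_d\in[4,k]$ are even, some normalized eigenfunction with $C_i=p^{k_i}$ has $\|\psi\|_\infty\gg_pN^{d/4}(C_1\cdots C_d)^{-1/12}$.
\end{enumerate}
\end{thm}
\begin{proof}
Under direct sums of matrices with disjoint spectra, defects add, eigenfunctions can be tensored and suprema multiply. A sum of $d$ maps of the two dimensional torus therefore settles $\nu=0$. It remains to find blocks with $d=2$, defect $1$ and supremum at least $N^{1/2}$.

Let $B\in SL(2,\Z)$ be hyperbolic, and let $B\oplus B^2$ act on $\Z^2\oplus\Z^2$ with the form $\omega\oplus(-\omega)$. Choose a symplectic basis in which the diagonal becomes $L$. The invariant Lagrangians are sums of an eigenline from each summand, so the defect is $1$. The state space is unitarily equivalent to $\mathcal H\otimes\overline{\mathcal H}$, where $\mathcal H=L^2(\Z/N)$. The normalized point mass at $0$ is the vector fixed by the translations in $L$, so up to a phase it corresponds to $N^{-1/2}\sum_jf_j\otimes\bar f_j$ for an orthonormal basis $(f_j)$. If $f$ is a normalized primitive eigenfunction for $B$, then $f\otimes\bar f$ is a primitive eigenfunction whose inner product with this vector is $N^{-1/2}$. Its value at $0$ has modulus $N^{1/2}$.
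\end{proof}

\section{Decomposition of Hecke eigenfunctions into cells}

Let $N=p^k$ and let $\psi$ be a normalized Hecke eigenfunction. We choose widths $\delta_i\in[1/N,c^2]$ in one of two ways.
\begin{enumerate}
\item[(I)] Here $p$ is good, $k\ge2$ and $\psi$ is primitive. We put $m=\lceil k/3\rceil$ and $\delta_i=\delta=p^{m-k}$. We also put $n=\lceil(k-m)/2\rceil$, so that $n\le m$. Constants depend only on $A$.
\item[(II)] Here $p$ is any odd prime and $\psi$ is arbitrary. We put $\delta_i=bC_i^{1/3}/N$, where $b=b(A,p)$ is large, and take $k$ so large that $\delta_i\le c^2$. Constants depend on $A$ and $p$.
\end{enumerate}

\begin{define}\label{cells}
Put $\theta_i=\min(c,(\delta_i/|\lambda_i|)^{1/2})$ and
$$\Omega=\{v\in\Z_p^{2d};\ |q_i(v)-\lambda_i|\le\delta_i\text{ for all }i\}.$$
For $v\in\Omega$ let $\rho_i(v)=\max(\theta_i|x_i(v)|,\theta_i|y_i(v)|,\delta_i^{1/2})$ and
$$\|h\|_v=\max_i\max\left(\frac{|x_i(h)|}{\rho_i(v)},\frac{|y_i(h)|}{\rho_i(v)},\frac{|dq_i(v)h|}{\delta_i}\right).$$
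Let $\MM_v\subset\Z_p^{2d}$ be the unit ball of this norm in $\Q_p^{2d}$. We call $v+\MM_v$ a \emph{cell}. For fixed $Q$ put $E=\{P;(P,Q)\in\Omega\}$, and let $J(P)$ be the number $J$ of Lemma~\ref{descent} for the restriction of $\|\cdot\|_{(P,Q)}$ to $L$.
\end{define}

These norms are Galois invariant. We call the index $i$ \emph{curved} if $\delta_i\le c^2|\lambda_i|$. For curved $i$ and $v\in\Omega$ we have
\begin{equation}\label{curved}
|x_i(v)y_i(v)|=|\lambda_i|=\delta_i/\theta_i^2,\qquad \rho_i(v)=\theta_i\max(|x_i(v)|,|y_i(v)|).
\end{equation}

\begin{lemma}\label{tile}
The cells partition $\Omega$ and are permuted by $T$. Moreover $\MM_v$ contains $\MM_v^\perp=\{h;\ \omega(h,\MM_v)\subset N\Z_p\}$, and hence also $N\Z_p^{2d}$.
\end{lemma}
\begin{proof}
Drop the index $i$ and assume $|x(v)|\ge|y(v)|$. We claim that $|x(h')y(h)|\le\delta$ for $h,h'\in\MM_v$. This is clear if $\rho=\delta^{1/2}$. Otherwise $\rho=\theta|x(v)|$ and $|x(v)y(h)|\le\max(\delta,\theta|q(v)|)$, so $|x(h')y(h)|\le\max(\theta\delta,\theta^2|q(v)|)\le\delta$.

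The claim shows that $v+h\in\Omega$ and $|dq(v+h)h'|\le\delta$. Since $\theta<1$ we also have $\rho(v+h)=\rho(v)$. Thus $\MM_v\subset\MM_{v+h}$, and equality follows by symmetry. The group $T$ preserves $q$ and multiplies $x,y$ by units, so it permutes the cells.

In case (I) all $x_i(v),y_i(v)$ are units, $W=\ft v$ is a Lagrangian direct summand, and $\MM_v=p^nW+p^{k-m}\Z_p^{2d}$. Its annihilator is $p^mW+p^{k-n}\Z_p^{2d}$, which lies in $\MM_v$ because $n\le m$.

In case (II) consider the plane with coordinates $x,y$. If $\rho|x(v)|\le\delta$, the norm there is $\max(|x(h)|,|y(h)|)/\rho$, and its unit ball has area $\rho^2\ge\delta$. Otherwise it is $\max(|x(h)|/\rho,|dq(v)h|/\delta)$, with area $\rho\delta/|x(v)|\ge\theta\delta$. So for each $h$ there is a nonzero $h'\in K^{2d}$ with $|\omega(h,h')|\gg\min_i(\theta_i\delta_i)\|h\|_v\|h'\|_v$. If $h\in\MM_v^\perp$, Lemma~\ref{descent} gives $|\omega(h,h')|\ll\|h'\|_v/N$. These constants do not depend on $b$, and $N\theta_i\delta_i\ge\min(cb,b^{3/2})$. Hence $\|h\|_v\le1$ when $b$ is large.
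\end{proof}

For each cell $Z$ the operator $\Pi_Z=\Op(1_Z)$ is therefore an orthogonal projection. By (\ref{weyl}), different cells give mutually orthogonal projections.

\begin{lemma}\label{support}
We have $\psi=\sum_Z\Pi_Z\psi$.
\end{lemma}
\begin{proof}
Let $\eta_i=p^{-m}$ in case (I), and $\eta_i=b_1^{-1}C_i^{-1/3}$ with $b_1=b_1(A,p)$ large in case (II). Then $\mathfrak a=\{X\in\ft\otimes\Q_p;\ |X_i|\le\eta_i\}$ lies in $p\ft$, and $|\kappa_i\lambda_i/3|\eta_i^3\le1/N$. Since $\log\gamma_X=X+X^3/12+\cdots$, we get $\chi(\gamma_X)=e_N(\sum\kappa_i\lambda_iX_i)$ on $\mathfrak a$. The $\gamma_X$ with $X\in\mathfrak a$ form a group, because $\gamma_X\gamma_{X'}=\gamma_{(X+X')/(1+XX'/4)}$. The average $\Pi$ of $\bar\chi(\gamma_X)U_N(\gamma_X)$ is thus an orthogonal projection fixing $\psi$.

By (\ref{cayley}), $\Pi=\Op(1_{\Omega'})$, where $\Omega'$ is the set of $v$ with $\sum\kappa_iX_i(q_i(v)-\lambda_i)\in N\Z_p$ for all $X\in\mathfrak a$. In case (I), $\Omega'=\Omega$. In case (II), Lemma~\ref{descent} gives $|q_i(v)-\lambda_i|\ll1/(N\eta_i)$ on $\Omega'$, so $\Omega'\subset\Omega$ for large $b$. Now (\ref{weyl}) gives $\tr(\Pi\sum_Z\Pi_Z)=\tr\Pi$, so the range of $\Pi$ is contained in that of $\sum_Z\Pi_Z$.
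\end{proof}

\begin{thm}\label{eval}
In both cases
$$|\psi(Q)|^2\ll N^d\,\theta_1\cdots\theta_d\left(\int_EJ(P)^{1/2}\,dP\right)^2.$$
\end{thm}
\begin{proof}
Let $\phi$ be the normalized point mass at $Q$, so that $|\psi(Q)|=N^{d/2}|\langle\psi,\phi\rangle|$. By (\ref{weyl}), $\|\Pi_Z\phi\|_2^2$ is the volume of $\{P;(P,Q)\in Z\}$. If this set contains $P$, its volume is $w(P)=\vol(L\cap\MM_{(P,Q)})$. Suppose that every $T$-orbit of cells has at least $R$ elements. As $\|\Pi_Z\psi\|_2$ is constant on orbits, it is at most $R^{-1/2}$. Lemma~\ref{support} now gives
$$|\langle\psi,\phi\rangle|\le\sum_Z\|\Pi_Z\psi\|_2\|\Pi_Z\phi\|_2\le R^{-1/2}\int_Ew(P)^{-1/2}dP.$$
By (\ref{curved}), an element of $T$ which fixes a cell multiplies $x_i$ by a number within $\theta_i$ of $1$, for each curved $i$.

In case (II), Lemma~\ref{descent} shows that these conditions define a subgroup of index $\gg\prod\theta_i^{-1}$ in $\exp(p\ft)$, and that $1/w\ll J$.

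In case (I) the element is congruent to $I$ modulo $p^n$, so we may take $R=(p-1)^dp^{(n-1)d}\gg p^{nd}$. Here $\rho_i=\theta_i=\delta^{1/2}$, and replacing $\rho_i$ by $p^{-n}$ does not change $\MM_v$. The last part of Lemma~\ref{descent} gives $1/w\le(p^n\delta^{1/2})^dJ$, which finishes the proof.
\end{proof}

\section{Sublevel sets of quadratic polynomials}

We now estimate the integral in Theorem~\ref{eval}. The first step replaces a set by a single germ of almost the same volume.

\begin{lemma}\label{jets}
Let $D\ge1$, $\epsilon>0$, and let $E\subset\Z_p^d$ have volume at least $N^{-d}$. There is an analytic germ $g:(\Q_p^d,0)\to\Q_p^d$ with $g(0)\in E$ and $|\det g'(0)|\gg_{d,D,\epsilon}N^{-\epsilon}\vol E$, such that
$$|\partial^\alpha(f\circ g)(0)|\le\sup_E|f|\qquad(|\alpha|\le D)$$
for all polynomials $f$ over $\Qb_p$ of degree at most $2$.
\end{lemma}
\begin{proof}
Expanding $f$ in an orthogonal basis of its field of coefficients, we reduce to polynomials over $\Q_p$. Let $\FF_0$ consist of the coordinates and a $\Z_p$-basis of the polynomials of degree at most $2$ that are bounded by $1$ on $E_0=E$. It is enough to treat $f\in\FF_0$.

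Suppose that $\FF_n$ is a finite set of rational functions, regular and bounded by $1$ on $E_n$. Choose $z^{(n)}\in\FF_n^d$ and $E_{n+1}\subset E_n$, with $\vol E_{n+1}\ge|\FF_n|^{-d}\vol E_n$, such that $j_n=|\det dz^{(n)}|$ is maximal among all $d$-tuples from $\FF_n$ at each point of $E_{n+1}$. By Cramer's rule the functions $\partial f/\partial z_i^{(n)}$, for $f\in\FF_n$, are bounded by $1$ on $E_{n+1}$. Adjoin them to $\FF_n$ to obtain $\FF_{n+1}$.

Stop at $n_0=Dl$, where $l=\lceil2Dd^2/\epsilon\rceil$. All cardinalities and degrees are $O_{d,D,\epsilon}(1)$. The change of variables formula and B\'ezout's theorem give $\int_{E_{n_0+1}}j_{n_0}\ll1$. Hence at some point $P\in E_{n_0+1}$ we have
$$1\le j_0\le\dots\le j_{n_0}\ll1/\vol E\le N^d.$$
For some $n\le n_0-D$ the ratio $R=j_{n+D}(P)/j_n(P)$ is then $\ll N^{d/l}$. Write $z=z^{(n)}$.

For $n\le m<n+D$ the matrix $\partial z/\partial z^{(m)}$ has entries in $\FF_{m+1}$, and its determinant satisfies $|\Delta_m(P)|\ge1/R$. So if $f\in\FF_m$, then $\Delta_m\,\partial f/\partial z_i$ is an integer polynomial in elements of $\FF_{m+1}$. By induction, a derivative of order $s\le D$ of $f\in\FF_0$ with respect to $z$ is a sum of integer polynomials in $\FF_{n+s}$, each divided by at most $2s$ of the $\Delta_m$ with $n\le m<n+s$. Its value at $P$ is at most $R^{2D}$ in absolute value. Take $g(t)=z^{-1}(z(P)+\tau t)$, where $|\tau|=R^{-2D}$. Then $|\det g'(0)|=R^{-2Dd}/j_n(P)\gg N^{-\epsilon}\vol E$.
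\end{proof}

A tuple of quadratic forms is called \emph{finite} if it has no nontrivial common zero over the algebraic closure. Given $r\le d/2$, we split $d$-tuples as $\alpha=(\alpha',\alpha'',\alpha''')$, with lengths $r,r,d-2r$. Put
$$\Theta_D=\{\alpha\in\Z_{\ge0}^d;\ \tfrac12|\alpha'|+2|\alpha''|+|\alpha'''|\le D\}.$$

\begin{lemma}\label{zero}
Let $\Gamma$ be a finite $r$-tuple of quadratic forms in $r$ variables over a field, and let $f\ne0$ be a polynomial of degree at most $D$ in $d$ variables. Then $f(u,w+\Gamma(u),z)$ contains a monomial $u^{\alpha'}w^{\alpha''}z^{\alpha'''}$ with $\alpha\in\Theta_D$.
\end{lemma}
\begin{proof}
Suppose not. Take any point $(u_0,w_0,z_0)$ over the algebraic closure and put $W_0=w_0+\Gamma(u_0)$. The $r$ equations $\Gamma(u)=\tau W_0-\tau^2w_0$ define a set of pairs $(\tau,u)$ which is finite over the $\tau$-line. A component through $(1,u_0)$ is therefore a curve mapping onto that line. On its complete normalization consider
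$$\tau^{-D}f(u,\tau W_0,\tau z_0)=\tau^{-D}f(u,\tau^2w_0+\Gamma(u),\tau z_0).$$
Above $\tau=\infty$ we have $u=O(\tau)$, since $\Gamma$ is finite, and the function is regular. Above $\tau=0$ we have $u=O(\tau^{1/2})$, and the function vanishes by our assumption. It has no other possible poles, so it is zero. Thus $f(u_0,W_0,z_0)=0$ at every point, a contradiction.
\end{proof}

The next lemma is the core of the paper. Let $H\supset\Qb$ be a field with a non-archimedean absolute value which is trivial on $\Qb$. Let $\OO$ be its valuation ring, and write $\equiv$ for congruence modulo the maximal ideal. Vectors have the maximum norm, and the singular values of a matrix are the absolute values in its Smith normal form over $\OO$. Let $\partial_1,\dots,\partial_d$ be commuting derivations of $H$ with $|\partial_jf|\le|f|$, which vanish on a subfield $H_0\supset\Qb$.

\begin{lemma}\label{core}
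Let $g\in\OO^d$ have invertible Jacobian matrix $G=(\partial_1g,\dots,\partial_dg)$. Let $a=(a_1,\dots,a_n)$ be linear forms and $\mu=(\mu_1,\dots,\mu_n)$ polynomials of degree at most $2$ in $H_0[Y_1,\dots,Y_d]$. Put $S=d\mu(g)$. Assume that $|\mu(g)|\le1$ and that the quadratic part of $\mu_i$ is
\begin{equation}\label{curv}
\sigma_ia_i(h)^2+\tau_ia_i(h)S_i(h),\qquad \sigma_i\in\OO^\times,\ \tau_i\in\OO.
\end{equation}
Let $\ell_1\ge\dots\ge\ell_r$ be those singular values of $aG$ which exceed $1$. Then:
\begin{enumerate}
\item[(a)] $2r\le d$.
\item[(b)] If $f_1,\dots,f_d\in H_0[Y]$ are quadratic, their leading forms are a finite tuple over $\Qb$, and $|f_l(g)|\le\Phi_l$ with $\Phi_l>0$, then
$$|\det G|\,\ell_1\cdots\ell_r\le(\Phi_1\cdots\Phi_d)^{1/2}.$$
\item[(c)] If $0<\theta\le1$ and $|h|=\max(\theta|ah|,\theta^2|Sh|)$ on $H^d$, then $\ell_j\le1/\theta$ and $|\det G|\le\theta^d$.
\end{enumerate}
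\end{lemma}
\begin{proof}
(a) Choose $U\in GL(d,\OO)$ such that the derivations $\nabla_j=\sum_lU_{lj}\partial_l$ satisfy
$$a\nabla_jg=\Lambda_j\iota_j\quad(j\le r),\qquad|a\nabla_jg|\le1\quad(j>r),$$
where $|\Lambda_j|=\ell_j$ and $\iota_1,\dots,\iota_r\in\OO^n$ have independent reductions. The $\nabla_j$ do not increase absolute values. From now on $G$ denotes $GU$, whose columns are the $\nabla_jg$. The Taylor map
$$f\mapsto\hat f(t)=\sum_\alpha\partial^\alpha f\cdot(Ut)^\alpha/\alpha!$$
is a homomorphism of $H_0$-algebras $H\to H[[t]]$, and the coefficients of $\hat f$ are bounded by $|f|$. Write $\hat g=g+Gt+g_2(t)+\cdots$. By the Leibniz rule, $g_2-\frac12\sum t_jt_k\nabla_j\nabla_kg$ has coefficients in $G\OO^d$.

Differentiating $\mu(g)$ once shows that $SG$ is integral. For $j,k\le r$ put $V_{jk}=(\Lambda_j\Lambda_k)^{-1}\nabla_j\nabla_kg$. Differentiating $a\nabla_kg$ once, and $\mu(g)$ twice with the help of (\ref{curv}), we obtain
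\begin{equation}\label{second}
|aV_{jk}|\le1/\ell_j,\qquad S_iV_{jk}\equiv-2\sigma_i\iota_{ji}\iota_{ki}.
\end{equation}
Choose an $n\times n$ matrix $R\equiv0$ with $R\iota_j=\Lambda_j^{-1}S\nabla_jg$ for $j\le r$, and put $\tilde S=S-Ra$. Then $\tilde SG$ is integral and its first $r$ columns vanish. Write $t'=(t_1,\dots,t_r)$, $\Lambda=\mathrm{diag}(\Lambda_j)$ and $u=\Lambda t'$. By (\ref{second}), as polynomials in $u$,
$$\tilde S_i\,g_2(t',0)\equiv-\sigma_i\Big(\sum_j\iota_{ji}u_j\Big)^2.$$
The reductions of these $n$ forms are a finite tuple. The residue field is infinite, so for a suitable integral $r\times n$ matrix $\pi$ the tuple $\Gamma(u)=\pi\tilde Sg_2(t',0)$ still has finite reduction. Its $r$ components are then linearly independent. Hence $\pi\tilde SG$ has rank $r$, and since it has $r$ zero columns, $2r\le d$.

(b) Apply Smith's theorem to the last $d-r$ columns of $\pi\tilde SG$. After changing $\pi$ and the last $d-r$ columns of $U$, we may assume that $\pi\tilde SG=(0,B,0)$, where $B=\mathrm{diag}(B_1,\dots,B_r)$ and $0<|B_j|\le1$. Give $t',t'',t'''$ the weights $1,2,3/2$. The terms of lowest weight in the components of $h(t)=G^{-1}(\hat g(t)-g)$ are
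$$h_0(t)=\big(t',\ t''+B^{-1}\Gamma(\Lambda t'),\ t'''\big)=\big(\Lambda^{-1}u,\ B^{-1}(w+\Gamma(u)),\ z\big),$$
where $w=Bt''$ and $z=t'''$.

Apply Lemma~\ref{zero} to the reduction of $\Gamma$. It gives a set $\Theta\subset\Theta_D$ with $\binom{D+d}d$ elements such that the coefficients of $(u,w,z)^\alpha$, $\alpha\in\Theta$, in the polynomials $(u,w+\Gamma(u),z)^\beta$, $|\beta|\le D$, form a matrix with unit determinant. Let $s_D=\sum_{|\beta|\le D}\beta_1\asymp D^{d+1}$. The simplex defining $\Theta_D$ is the image of the standard one under a diagonal map with entries $2,\frac12,1$ and determinant $1$. So $\Theta_D\setminus\Theta$ has $O(D^{d-1})$ elements, and for each $j\le r$
\begin{equation}\label{moments}
\sum_{\alpha\in\Theta}\alpha'_j=2s_D+O(D^d),\qquad\sum_{\alpha\in\Theta}\alpha''_j=\tfrac12s_D+O(D^d).
\end{equation}

For a $d$-tuple $\xi$ of power series let $W(\xi)=\det([t^\alpha]\xi^\beta)_{\alpha\in\Theta,|\beta|\le D}$. The affine substitution $Y\mapsto g+GY$ has determinant $(\det G)^{s_D}$ on polynomials of degree at most $D$, so $W(\hat g)=(\det G)^{s_D}W(h)$. Rescaling rows and columns gives
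$$|W(h_0)|=\prod_{j\le r}\ell_j^{\,\sum_\Theta\alpha_j'-s_D}\,|B_j|^{\sum_\Theta\alpha''_j-s_D}\ne0.$$
The matrix of $h_0$ is block diagonal with respect to the weights, and its blocks must be square. The matrix of $h$ is block triangular with the same diagonal blocks. Thus $W(h)=W(h_0)$, and (\ref{moments}) yields
\begin{equation}\label{low}
\lim_{D\to\infty}|W(\hat g)|^{1/s_D}=|\det G|\,\ell_1\cdots\ell_r\,|\det B|^{-1/2}\ge|\det G|\,\ell_1\cdots\ell_r.
\end{equation}

On the other hand, $\Qb[Y]$ is free over the ring generated by the leading forms of the $f_l$, with a finite homogeneous basis $(e_s)$. The products $e_sf_1^{m_1}\cdots f_d^{m_d}$ of degree at most $D$ form a basis of the polynomials of degree at most $D$. The determinant of this basis with respect to the monomials depends only on the leading forms, so it is a nonzero algebraic number and has absolute value $1$. Comparing total degrees and using symmetry in $l$, we see that each $m_l$ sums to $s_D/2+O(D^d)$ over the basis. A basis element evaluated at $\hat g$ has all coefficients bounded by $\prod\Phi_l^{m_l}$. Hence $|W(\hat g)|\le\prod_l\Phi_l^{s_D/2+O(D^d)}$, and (b) follows from (\ref{low}).

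(c) As $|\nabla_jg|\le1$, we have $\ell_j\le1/\theta$. Since $|Gt|\le\theta\max(|aGt|,|t|)$, the $j$th largest singular value of $G$ is at most $\theta\ell_j$ for $j\le r$ and at most $\theta$ for $j>r$.

Fix $j\le r$. By (\ref{second}), the reductions of the vectors $SV_{kl}$ with $k,l\le j$ are the coefficients of a finite tuple of forms in $j$ variables. They therefore span a space of dimension at least $j$. Also $|V_{kl}|\le\max(\theta/\ell_j,\theta^2)=\theta/\ell_j$. So there is a $j$-dimensional subspace on which $|V|\le(\theta/\ell_j)|SV|$. As $SG$ is integral, the $j$th smallest singular value of $G$ is at most $\theta/\ell_j$. By (a) the $r$ largest and the $r$ smallest singular values occupy different positions, and multiplying gives $|\det G|\le\theta^d$.
\end{proof}

\begin{thm}\label{integral}
Let $E$ and $J$ be as in Definition~\ref{cells}, numbered so that $1/N\le\delta_1\le\dots\le\delta_d\le c^2$. Uniformly in $p,\lambda$ and $Q$,
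$$\left(\int_EJ^{1/2}\right)^2\ll_{A,\epsilon}N^\epsilon(\delta_{\nu+1}\cdots\delta_d)^{1/2}.$$
If all $|\lambda_i|=1$ and all $\delta_i=\delta$, the left hand side is $\ll_{A,\epsilon}N^\epsilon\delta^{(d-\nu^*)/2}$.
\end{thm}
\begin{proof}
We have $J\le N^d$. Divide $E$ into $O((\log N)^{2d+1})$ pieces on which each of $|x_i|,|y_i|,J$ is either less than $N^{-d}$ or constant up to a factor $2$. Pieces on which $J<N^{-d}$, or whose volume is less than $N^{-d}$, are negligible. It suffices to prove the stated bounds for $(\vol E')^2\inf_{E'}J$, where $E'$ is one of the remaining pieces.

Suppose that a bound fails for some $\epsilon>0$, and take a sequence of counterexamples indexed by $s$, with $N_s\to\infty$. We may assume that the numbering and the set of curved indices are fixed. After interchanging names we may also assume that $|y_i|\ll|x_i|$ on $E'_s$ for curved $i$.

Fix a free ultrafilter, and replace each sequence $(b_s)$ of nonnegative numbers by $\lim b_s^{1/\log N_s}$, denoted by the same letter. Constant factors disappear in this limit. Consider the sequences $(a_s)$ with $a_s\in\Qb_{p_s}$ and $|a_s|\le N_s^{O(1)}$, modulo those with $|a|=0$. They form a valued field $H_0\supset\Qb$ whose absolute value is trivial on $\Qb$.

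Apply Lemma~\ref{jets} to $E_s'$, with its parameters $D$ and $1/\epsilon$ tending slowly to infinity. The Taylor coefficients of the germs define $g\in H_0[[z_1,\dots,z_d]]^d$. The supremum of the coefficients is a multiplicative norm on the ring of power series with bounded coefficients. Let $H$ be the fraction field of this ring, with $\partial_j=\partial/\partial z_j$. For a sequence of polynomials $f$ of degree at most $2$, with coefficients of size $N_s^{O(1)}$, we have in the limit
\begin{equation}\label{sandwich}
\inf_{E'}|f|\le|f(g(0))|\le|f(g)|\le\sup_{E'}|f|.
\end{equation}
The first two inequalities hold in any degree. Put $v=(g,Q)$, and let $J_H$ be defined like $J$, at the point $v$ and with the limiting $\rho_i,\delta_i$. Then $\inf_{E'}J\le J_H$ and $\vol E'\le|\det G|$. We reach a contradiction by proving the stated bounds, without $N^\epsilon$, for $|\det G|^2J_H$.

Choose $\alpha_i,\beta_i\in H_0$ with $|\alpha_i|=\rho_i$ and $|\beta_i|=\delta_i$. For curved $i$ put
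$$a_i=x_i|_L/\alpha_i,\qquad\mu_i(Y)=(q_i(Y,Q)-\lambda_i)/\beta_i.$$
By (\ref{sandwich}), $|\mu_i(g)|\le1$, the identities (\ref{curved}) hold at $v$, and $|y_i(v)|\le|x_i(v)|$. For $h\in L\otimes H$ we have
\begin{equation}\label{yi}
y_i(h)=\frac{\beta_iS_i(h)-\alpha_iy_i(v)a_i(h)}{x_i(v)}.
\end{equation}
This gives (\ref{curv}) with $\sigma_i=-\alpha_i^2y_i(v)/(\beta_ix_i(v))$ and $\tau_i=\alpha_i/x_i(v)$, whose absolute values are $1$ and $\theta_i$. Since $\rho_i^2\ge\delta_i$, equation (\ref{yi}) also shows that $y_i/\alpha_i$ is an integral combination of $a_i$ and $S_i$.

If $i$ is not curved, then $\theta_i=c$ becomes $1$ in the limit. In that case $x_i(v)/\alpha_i$, $y_i(v)/\alpha_i$ and $(q_i(v)-\lambda_i)/\beta_i$ lie in $\OO$, and so do their derivatives. Thus, after composition with $G$, every normalized form in the definition of $J_H$ is an integral combination of rows of $aG$ and integral rows. It follows that
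\begin{equation}\label{JH}
|\det G|\,J_H\le\ell_1\cdots\ell_r.
\end{equation}

The zero set of $q_1,\dots,q_{\nu+l}$ in $L$ has dimension at most $d-l$, since the remaining $d-\nu-l$ forms cut it down to dimension $\nu$. We can therefore choose successively, for $l=1,\dots,d-\nu$, a $\Qb$-linear combination of $q_1,\dots,q_{\nu+l}$ so that the first $l$ combinations have a zero set of codimension $l$ in $L$. Let $f_l$ be the same combination of the $q_i(Y,Q)-\lambda_i$. Then $|f_l(g)|\le\delta_{\nu+l}$. Complete the leading forms to a finite tuple with $\nu$ generic quadratic forms over $\Qb$, for which $|f_l(g)|\le1$. Lemma~\ref{core}(b) and (\ref{JH}) give
$$|\det G|^2J_H\le(\delta_{\nu+1}\cdots\delta_d)^{1/2},$$
which proves the first bound.

Under the second hypothesis every index is curved, $|x_i(v)|=|y_i(v)|=1$ and $\rho_i=\delta^{1/2}$. The forms $x_i,y_i$ are defined over $\Qb$ and span the dual of $L$, so $|h|=\max_i\max(|x_i(h)|,|y_i(h)|)$. By (\ref{yi}), Lemma~\ref{core}(c) applies with $\theta=\delta^{1/2}$. Together with (\ref{JH}) and Lemma~\ref{core}(a) it gives
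$$|\det G|^2J_H\le\theta^{d-r}\le\delta^{(d-[d/2])/2}.$$
The better of the two estimates is the second bound.
\end{proof}

\section{Supremum norms in terms of the conductors}

\begin{thm}\label{main1}
Let $A\in Sp(2d,\Z)$ have distinct eigenvalues and defect $\nu$, and let $N=p^k$ with $p$ an odd prime. A normalized Hecke eigenfunction with conductors $C_1\le\dots\le C_d$ satisfies
$$\|\psi\|_\infty\ll_{A,p,\epsilon}N^{(d+\nu)/4+\epsilon}(C_1\cdots C_\nu)^{-1/6}(C_{\nu+1}\cdots C_d)^{-1/12}.$$
\end{thm}
\begin{proof}
Bounded values of $k$ are absorbed in the constant, so we are in case (II). There $\theta_i\ll C_i^{-1/3}$ and $\delta_i=bC_i^{1/3}/N$. Theorems~\ref{eval} and~\ref{integral} give
$$\|\psi\|_\infty^2\ll N^{d+\epsilon}\prod_{i=1}^dC_i^{-1/3}\prod_{i>\nu}C_i^{1/6}N^{-1/2},$$
which is the claim.
\end{proof}

\begin{thm}\label{main2}
Let $A\in Sp(2d,\Z)$ have distinct eigenvalues and defect $\nu$, and put $\nu^*=\min(\nu,[d/2])$. Let $N$ be odd and let $M$ be the least positive integer with $N\mid M^3$. Every normalized primitive Hecke eigenfunction satisfies
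$$\|\psi\|_\infty\ll_{A,\epsilon}M^{(d+\nu^*)/2+\epsilon}.$$
In particular $\|\psi\|_\infty\ll N^{(d+\nu^*)/6+\epsilon}$ as $N$ runs through the odd cubes, or through the integers composed of a fixed finite set of odd primes.
\end{thm}
\begin{proof}
First let $N=p^k$. If $k=1$ then $M=N$ and the trivial bound suffices. If $k\ge2$ and $p$ is good, we are in case (I) with $\delta=M/N$. Theorem~\ref{eval} and the second part of Theorem~\ref{integral} give
$$\|\psi\|_\infty^2\ll N^{d+\epsilon}\delta^{d-\nu^*/2}=N^\epsilon M^d(N/M)^{\nu^*/2}\le N^\epsilon M^{d+\nu^*}.$$

For each of the finitely many other primes we may take $k$ large and use case (II). Primitivity gives $|\lambda_i|\ge1$, and equality holds because $\Omega$ is nonempty by Lemma~\ref{support}. So all $\delta_i=bN^{-2/3}$, and the same two theorems give $\|\psi\|_\infty^2\ll N^{(d+\nu^*)/3+\epsilon}\le N^\epsilon M^{d+\nu^*}$.

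For composite $N$ a Hecke eigenspace is the tensor product of local ones. The maximum of $|\psi(Q)|$ over its unit vectors is $N^{d/2}$ times the norm of the projection of the normalized point mass at $Q$, so it is multiplicative. The integer $M$ is also multiplicative in $N$. We lose one constant for each prime dividing $N$, and their product is $O(N^\epsilon)$.
\end{proof}

\begin{remark*}
The Shannon entropy of the probability vector $N^{-d}|\psi(Q)|^2$ is at least $d\log N-2\log\|\psi\|_\infty$. Along odd cubes or powers of a fixed odd prime, primitive eigenfunctions thus have entropy at least $(\frac{2d-\nu^*}3-o(1))\log N$. Asymptotically this is at least half of the maximal entropy for every $A$, and two thirds of it when $\nu=0$.
\end{remark*}

\end{document}
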